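\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{question*}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\etau}{\mathord{\varepsilon\tau}}
\newcommand{\upto}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Escaping Tennenbaum's Theorem with One Binary Relation,\\
and Strong Jump Inversion Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

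\subsection{Background -- Tennenbaum's Theorem and Signatures}

Tennenbaum \cite{tennenbaum} proved that the standard model is the only model
of Peano arithmetic in which addition and multiplication are computable. This
statement mentions two particular operations, and one may ask how much of it
survives when other notions are taken as primitive. A change of primitive
notions is made precise as follows.

\begin{definition}[Definitional Equivalence]
A theory $U$ is a \emph{definitional extension} of $T$ if it extends $T$
conservatively and proves, for each new symbol, an explicit definition in the
signature of $T$. Two theories in disjoint signatures are
\emph{definitionally equivalent} if they have a common definitional extension.
\end{definition}

If $T$ is definitionally equivalent to an extension of $\PA$, then each model
of $T$ defines a model of $\PA$ on the same universe. We call the former
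\emph{nonstandard} when the latter is. All our changes of signature will be of
one kind.

\begin{definition}
A formula $R(x,y)$ of arithmetic is a \emph{basis} if there are
parameter-free formulas in one binary relation symbol that define $+$ and
$\times$ in the directed graph $(M,R)$, for every $M\vDash\PA$.
\end{definition}

\begin{thm}[Kaye--Wong \cite{kw}]\label{thm:kw}
Ackermann's membership relation, ``the $x$-th binary digit of $y$ is $1$'',
is a basis.
\end{thm}

This is part of the usual equivalence between $\PA$ and finite set theory.
Apart from textbook facts, it is the only result that we use without proof.

\subsection{Earlier Constructions and New Results}

Pakhomov \cite{pakhomov} found a ternary relation in terms of which $\PA$ has
a computable nonstandard model. He showed that no change of signature does
this for true arithmetic, and asked about the theories in between.

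\begin{question*}[Pakhomov \cite{pakhomov}]
Given $n$, can $\PA$ together with the true $\Pi_n$ sentences be given a
computable nonstandard model by passing to a definitionally equivalent theory?
\end{question*}

Maia \cite[Theorem 4.2.6]{maia} showed that it can. His proof defines a tower
of generic predicates of growing arity by recursion on rank, eliminates
quantifiers for them, and then applies a general theorem proved by finite
injury. We give a proof with none of these ingredients. It rests on the
following statement, whose proof occupies Section \ref{sec:escape} and does not
depend on Sections \ref{sec:general} and \ref{sec:counter}.

\begin{thm*}[\ref{thm:tower}]
There are bases $R_0,R_1,\dots$ such that, for every $M\vDash\PA$ and every
oracle $X$, if $(M,R_n)$ has an $X'$-computable copy then $(M,R_{n+1})$ has an
$X$-computable copy.
\end{thm*}

From it we obtain Maia's answer in a stronger form. The signature can be a
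single binary relation for every $n$, which settles \cite[Question 5]{maia}.

\begin{thm*}[\ref{thm:answer}]
Let $\Gamma$ be $\PA$ together with the true $\Pi_n$ sentences, or any other
consistent $0^{(n)}$-c.e.\ extension of $\PA$. Then $\Gamma$ is definitionally
equivalent to a theory of one binary relation that has a computable
nonstandard model.
\end{thm*}

\begin{proof}
Let $U$ be $\Gamma$ plus the axiom
$\forall x,y\,(E(x,y)\leftrightarrow R_{n+1}(x,y))$, where $E$ is a new symbol.
Let $T$ be the set of consequences of $U$ in the signature $\{E\}$. Clearly $U$
is a definitional extension of $\Gamma$. It is also a definitional extension of
$T$: it is conservative by the choice of $T$, and since $R_{n+1}$ is a basis,
the completeness theorem shows that $U$ proves definitions of the arithmetical
symbols in terms of $E$.

Add to $\Gamma$ a constant, with axioms saying that it differs from every
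numeral. The resulting theory is consistent and $0^{(n)}$-c.e., so Henkin's
construction gives it a model $M$ whose elementary diagram is
$0^{(n+1)}$-computable. In particular $(M,R_0)$ is $0^{(n+1)}$-computable.
Applying Theorem \ref{thm:tower} $n+1$ times, we get a computable copy of
$(M,R_{n+1})$. This is a model of $T$, and it is nonstandard because $M$ is.
\end{proof}

The idea behind Theorem \ref{thm:tower} is to combine two known devices. The
first is Marker's extension \cite{marker}, which hides a relation behind
quantifiers over new elements. Goncharov and Khoussainov \cite{gk} showed that
it lowers the complexity of a structure by one jump (see also \cite{ss}), and
our Lemma \ref{lem:hole} is a variant of their one-to-one representation lemma.
The second is the passage from bi-interpretability to definitional equivalence
along a definable bijection, carried out in general by Friedman and Visser
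\cite{fv}. Our contribution is to observe that the two together answer
Pakhomov's question, and to give an extension for which both steps take a few
lines.

\subsection{The Strong Jump Inversion Theorem}

The general theorem mentioned above, \cite[Theorem 2.3.1]{maia}, is the other
main result of Maia's paper. It asserts that if a $0'$-computable c.e.-typed
structure $D$ has a property called the QETP, then a specified reduct
$D\upto\Lang$ has a computable copy. (The definitions are recalled in Section
\ref{sec:general}.) We cannot reprove this theorem exactly as stated, because
it is false.

\begin{prop*}[\ref{prop:counter}]
There is a $0'$-computable c.e.-typed structure $D$ with the QETP such that
$D\upto\Lang$ has no computable copy.
\end{prop*}

The cause is that one of the witnesses to the QETP, a partial function $\tau$,
is allowed to have a $0'$-c.e.\ domain \cite[Remarks 2.2.7 and 3.1.2]{maia}.
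If the domain is c.e., then the whole conclusion holds. In each application in
\cite{maia} the domain is, or can be taken to be, c.e., so the correction costs
nothing there.

\begin{thm*}[\ref{thm:general}]
Let $D$ be a $0'$-computable c.e.-typed structure that has the QETP with
$\dom\tau$ c.e. Then $D\upto\Lang$ is $0'$-computably isomorphic to a
computable structure. This holds uniformly, and uniformly relative to any
oracle.
\end{thm*}

The construction in \cite{maia} maintains five invariants under three kinds of
injury. Ours has one invariant and one kind of injury. It keeps an idea that is
present both in \cite{maia} and in the earlier general theorem of Calvert et
al.\ \cite[Theorem 2.5]{calvert}: commit to the existential type of an element
before knowing which element realizes it. The gain comes from making these
commitments the only objects of the construction, in the spirit of Ash's
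systems \cite{ak}, and leaving everything else to a single $0'$-computable
function.

\section{General Jump Inversion}\label{sec:general}

The definitions in the next two subsections are due to Maia
\cite[Definitions 2.1.1, 2.2.1 and 2.2.6]{maia}. Throughout,
$\Lang\subseteq\Lang'$ are computable relational signatures, and structures are
nonempty. A computable structure is given by enumerating an initial segment of
$\N$ along with its diagram, so that finite and infinite structures are treated
alike.

\subsection{C.e.-typed Structures}

\begin{definition}
A \emph{$0'$-computable c.e.-typed structure} is an $\Lang'$-structure $D$ on an
initial segment of $\N$, with a partial $0'$-computable function $t$ that sends
each finite $B\subseteq D$ to a c.e.\ index for the set of true atomic
statements about elements of $B$. Negated atomic statements are not listed. An
\emph{index} for $D$ consists of an index for $t$ and the number
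$t(\emptyset)$.\footnote{Uniformity requires that $t(\emptyset)$ be given.
Otherwise one could take an infinite set in which a nullary predicate of
$\Lang$ holds iff $e\in0'$, and read this bit off the computable copy.}
\end{definition}

A \emph{positive formula} is a computable disjunction of finite conjunctions of
atomic $\Lang'$-formulas, where $\top$ and $\bot$ count as atomic. A
\emph{difference formula} is a computable disjunction of formulas
$\psi\land\neg\theta$ with $\psi$ and $\theta$ positive. These are the two
classes of infinitary formulas used in \cite{maia}.

For positive $\theta$, say that $e$ \emph{verifies} $\theta(\vec b)$ if $W_e$
contains all the conjuncts (other than $\top$) of some disjunct of
$\theta(\vec b)$. This relation is c.e. When $e=t(B)$ and $\vec b$ comes from
$B$, it is equivalent to $D\vDash\theta(\vec b)$. Hence, uniformly, truth in $D$
is $0'$-computable for positive formulas and $0'$-c.e.\ for difference formulas.

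\subsection{The QETP}

By a \emph{type} we mean a complete quantifier-free $\Lang$-type in finitely
many variables.

\begin{definition}[QETP]\label{def:qetp}
The structure $D$ has the \emph{QETP} if the following hold, all formulas being
evaluated in $D$.
\begin{enumerate}[label=(\alph*)]
\item $\Lang$ is finite, contains $\neq$, and is closed under negation.
\item From a quantifier-free $\Lang$-formula $q(\vec x,\vec y)$ one can compute
a positive formula $\chi_q(\vec x)$ equivalent to
$\exists\vec y\,q(\vec x,\vec y)$. (The displayed arguments of $\chi_q$ indicate
which variables remain free.)
\item A partial $0'$-computable function $\tau$ sends pairs $(q,\varphi)$, where
$q(\vec x,y,\vec z)$ is a type and $\varphi(\vec x)$ is a finitary
$\Lang'$-formula, to difference formulas $\tau_{q\varphi}(\vec x,y)$. Whenever
$\chi_q(\vec b)$ holds, there is $\varphi$ with $(q,\varphi)\in\dom\tau$ and
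$\varphi(\vec b)$. For $(q,\varphi)\in\dom\tau$ we have
$\chi_q(\vec x)\land\varphi(\vec x)\to\exists y\,\tau_{q\varphi}(\vec x,y)$.
\item From $(q,\varphi)\in\dom\tau$ and a type $Q(\vec x,y,\vec z,\vec w)$
extending $q$ one can compute a positive formula $\etau_{q\varphi Q}(\vec x)$
such that
\[
\exists y\,[\chi_Q(\vec x,y)\land\tau_{q\varphi}(\vec x,y)]
\leftrightarrow\etau_{q\varphi Q}(\vec x).
\]
Furthermore,
\begin{equation}\label{eq:note}
\chi_q(\vec x)\land\varphi(\vec x)\to\etau_{q\varphi q}(\vec x).
\end{equation}
\item For $q,\varphi,Q$ as in (d), we have
$\etau_{q\varphi Q}(\vec x)\land\tau_{q\varphi}(\vec x,y)\to\chi_Q(\vec x,y)$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite[Definition 2.2.6]{maia}, condition \eqref{eq:note} appears as a note
within (d), where it is described as a consequence of (c). It is one if
$\tau_{q\varphi}(\vec x,y)$ implies $\chi_q(\vec x,y)$, but not in general. We
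count it as part of the definition. It is used in the proof in \cite{maia}, and
Remark \ref{rmk:note} shows that it cannot be dropped.
\end{remark}

\subsection{Main Result}

\begin{thm}\label{thm:general}
Let $D$ be a $0'$-computable c.e.-typed structure that has the QETP with
$\dom\tau$ c.e. Then there are a computable $\Lang$-structure $M$ and a
$0'$-computable isomorphism $M\to D\upto\Lang$. Indices for both can be computed
from an index for $D$ and indices for the witnesses to the QETP, including
$\dom\tau$. The same holds uniformly relative to any oracle.
\end{thm}

Fix variables $v_0,v_1,\dots$. A \emph{diagram} is a type in $v_0,\dots,v_m$ for
some $m$; it may declare variables equal. By (a), diagrams are finite objects.
An \emph{assignment} is a finite partial map from variables to $\N$. A diagram
$Q$ \emph{fits} an assignment $f$ if $f$ extends to a realization of $Q$ in $D$.
By (b), this is expressed by $\chi_Q(f)$.

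A \emph{promise} is a quadruple $p=(f,e,q,\varphi)$ such that:
\begin{itemize}
\item $f$ is an assignment, and $q$ is a diagram whose variables include
$\dom f$ and the first variable $y_p$ outside $\dom f$;
\item reading $q$ as $q(\vec x,y,\vec z)$ with $\vec x=\dom f$ and $y=y_p$, we
have $(q,\varphi)\in\dom\tau$, and $e$ verifies $\etau_{q\varphi q}(f)$.
\end{itemize}
A diagram $Q$ \emph{keeps} $p$ if it extends $q$ and $e$ verifies
$\etau_{q\varphi Q}(f)$. In particular $q$ keeps $p$. Being a promise and
keeping a promise are c.e.\ conditions, and this is our only use of the
hypothesis on $\dom\tau$. Call $p$ \emph{honest} if $\ran f\subseteq D$ and
$e=t(\ran f)$.

\begin{lemma}\label{lem:promise}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a diagram $q$ fits $f$ and has a variable outside $\dom f$, then
$(f,t(\ran f),q,\varphi)$ is an honest promise for some $\varphi$.
\item From an honest promise $p=(f,e,q,\varphi)$, the oracle $0'$ can compute an
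extension $g_p$ of $f$ to $\dom f\cup\{y_p\}$ such that a diagram extending $q$
keeps $p$ if and only if it fits $g_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is (c) together with \eqref{eq:note}. For (ii), $\etau_{q\varphi q}(f)$
is true, so by (d) some $d$ satisfies $\tau_{q\varphi}(f,d)$. Use $0'$ to find
one, and set $g_p(y_p)=d$. Now $\etau_{q\varphi Q}(f)$ implies $\chi_Q(f,d)$ by
(e), and the converse holds by (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For an honest promise $p=(f,e,q,\varphi)$, put
\[
B_p=\ran g_p\cup\{n\in D: n\leq|\dom f|\},\qquad
\alpha(p)=(g_p,B_p,t(B_p)).
\]
We have $n\in D$ iff $D$ has more than $n$ elements, which by (b) is a positive
sentence. So $\alpha$ is computed by a partial $0'$-computable function. Fix a
total computable approximation $\alpha_s(p)$ that converges to $\alpha(p)$ for
honest $p$. Say that a promise $(f',e',q',\varphi')$ \emph{obeys} a triple
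$(g,B,j)$ if $f'\supseteq g$, $\ran f'=B$ and $e'=j$. A promise that obeys
$\alpha(p)$, for honest $p$, is itself honest.

\smallskip\noindent\emph{Construction.}
We maintain a list of promises $p_0,\dots,p_k$ and a growing diagram $Q$. The
invariant is that $Q$ keeps every promise on the list. To begin, search for a
promise $p_0=(\emptyset,t(\emptyset),q,\varphi)$, which exists by Lemma
\ref{lem:promise}(i), and let $Q=q$. At stage $s$, do two things.
\begin{enumerate}
\item If some $p_{i+1}$ does not obey $\alpha_s(p_i)$, delete the first such
promise and all later ones.
\item Let $p_k$ be the last remaining promise. Search for $s$ steps for a
promise $p'$ that obeys $\alpha_s(p_k)$ and whose diagram $q'$ extends $Q$ and
keeps $p_0,\dots,p_k$. If one is found, append it and replace $Q$ by $q'$.
\end{enumerate}

\noindent\emph{Each position on the list is eventually held forever by an honest
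promise.} This is true of position $0$. Suppose that from stage $s_0$ on, the
list begins with fixed honest promises $p_0,\dots,p_i$, and
$\alpha_s(p_j)=\alpha(p_j)$ for $j\leq i$. Any promise in position $i+1$ at the
end of a stage $s\geq s_0$ obeys $\alpha(p_i)$, so it is honest and is never
deleted. Suppose that there is never such a promise. Then $Q$ is constant from
stage $s_0$ on.

Since $Q$ keeps $p_i$, it has a realization extending $g_{p_i}$. Lengthen this
realization by listing the elements of $B_{p_i}$ and then one arbitrary element,
and let $q'$ be the diagram of the result. Let $f'$ be $g_{p_i}$ together with
the assignment of the new variables that list $B_{p_i}$. Then $q'$ extends $Q$
and fits $f'$, and Lemma \ref{lem:promise}(i) gives a promise with diagram $q'$
that obeys $\alpha(p_i)$. As $f'\supseteq g_{p_i}\supseteq\dots\supseteq g_{p_0}$,
Lemma \ref{lem:promise}(ii) shows that $q'$ keeps $p_0,\dots,p_i$. So the search
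in step 2 eventually succeeds, a contradiction.

\smallskip\noindent\emph{The isomorphism.}
Let $f_0\subseteq f_1\subseteq\cdots$ be the assignments of the final promises,
and let $F$ be their union. By the limit lemma, $F$ is $0'$-computable. Each
$f_{i+1}$ is defined on the first variable that $f_i$ omits, and its range
contains every $n\in D$ with $n\leq i$. So $F$ maps the set of all variables
onto $D$. For each $i$, all sufficiently late values of $Q$ keep $p_i$, and
therefore fit $f_i$. Hence the union of the values of $Q$, which is computable,
is the quantifier-free $\Lang$-type of the sequence $F(v_0),F(v_1),\dots$. Let
$M$ be the structure that it describes, with equal variables identified and the
classes numbered in order of appearance. Then $M$ is computable and $F$ induces
an isomorphism $M\to D\upto\Lang$.

The construction uses only the given indices, and it relativizes word for word.
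\end{proof}

\section{A Counterexample Among Equivalence Relations}\label{sec:counter}

We now show that the hypothesis on $\dom\tau$ cannot be omitted, or even
weakened to ``$\dom\tau$ is $0'$-computable''.

\subsection{The Class Sizes}

The next lemma is a form of the known fact that some $\Delta^0_2$ set is not
limitwise monotonic; see \cite{kns}. We include the short proof.

\begin{lemma}\label{lem:sizes}
There is an infinite $0'$-computable set $S$ of positive integers such that no
computable equivalence relation has $S$ as its set of class sizes.
\end{lemma}

\begin{proof}
List the c.e.\ binary relations as $\sim_0,\sim_1,\dots$, and call
$\{b: a\sim_k b\}$ a class of $\sim_k$. Using $0'$, define $0=n_0<n_1<\cdots$ as
follows. Given $n_k$, ask whether some class of $\sim_k$ has more than $n_k$
elements, and if so choose one, $C_k$. Let $n_{k+1}$ be the least number above
$n_k$ that is not the exact size of any class chosen so far. Put
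$S=\{n_1,n_2,\dots\}$. No chosen class has its size in $S$. But if the class
sizes of $\sim_k$ were exactly the members of $S$, they would be unbounded, so
$C_k$ would be chosen and would have its size in $S$.
\end{proof}

\subsection{Witnesses to the QETP}

\begin{prop}\label{prop:counter}
There is a $0'$-computable c.e.-typed structure $D$ with the QETP, and with
$\dom\tau$ $0'$-computable, such that $D\upto\Lang$ has no computable copy.
\end{prop}

\begin{proof}
Let $\simeq$ be an equivalence relation with infinitely many classes of each
size in $S$ and no others. Let $\Lang=\{\simeq,\not\simeq,=,\neq\}$. To form
$\Lang'$, add for each $n$ a predicate $P_n(x)$, meaning that the class of $x$
has exactly $n$ elements, and a nullary predicate $T_n$ that is always true.
Laying out the classes one at a time with the oracle $0'$ gives a
$0'$-computable c.e.-typed structure $D$. By Lemma \ref{lem:sizes},
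$D\upto\Lang$ has no computable copy. It remains to check the QETP, of which (a)
is clear.

For (b) it suffices to treat a type $q(\vec x,\vec y)$. If $q$ does not describe
an equivalence relation, let $\chi_q$ be $\bot$. Otherwise let $\chi_q(\vec x)$
say that $\vec x$ has the type prescribed by $q$, and that the class of each
$x_i$ has at least as many elements as $q$ places in it. This is positive, by
way of disjunctions of the $P_n$. It is correct because there are infinitely
many classes of arbitrarily large size.

Let $\dom\tau$ consist of the pairs $(q,T_n)$ such that $n\in S$ and $n$ is at
least the number of variables of $q(\vec x,y,\vec z)$. Call $y$ \emph{new} if
$q$ contains $y\not\simeq x_i$ for every $i$. Define
\begin{align*}
\tau_{qT_n}(\vec x,y)&=
\begin{cases}
\chi_q(\vec x,y)\land P_n(y)&\text{if $y$ is new,}\\
\chi_q(\vec x,y)&\text{otherwise,}
\end{cases}\\
\etau_{qT_nQ}(\vec x)&=
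\begin{cases}
\bot&\text{if $y$ is new and $Q$ places more than $n$ elements in its class,}\\
\chi_Q(\vec x)&\text{otherwise.}
\end{cases}
\end{align*}
The second formula is computable from $(q,T_n,Q)$, with no reference to $S$.

The first requirement of (c) holds because $S$ is infinite. For the second,
suppose $\chi_q(\vec b)$. If $y$ is new, any $d$ in a class of size $n$ disjoint
from $\vec b$ satisfies $\tau_{qT_n}(\vec b,d)$. If not, take $d$ from any
realization of $q$ over $\vec b$. Condition \eqref{eq:note} holds because
$\etau_{qT_nq}$ is $\chi_q$.

Next suppose $\tau_{qT_n}(\vec b,d)$. Then $\chi_Q(\vec b,d)$ adds to
$\chi_Q(\vec b)$ only the demand that the class of $d$ be large enough. If $y$
is not new, this demand is already part of $\chi_Q(\vec b)$. If $y$ is new, it
says that $Q$ places at most $n$ elements in the class of $y$. In both cases
$\chi_Q(\vec b,d)\leftrightarrow\etau_{qT_nQ}(\vec b)$. This gives (e) and the
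forward direction of (d). For the other direction, $\etau_{qT_nQ}(\vec b)$
implies $\chi_q(\vec b)$, so some $d$ satisfies $\tau_{qT_n}(\vec b,d)$, and (e)
applies.
\end{proof}

\begin{remark}
The proof in \cite{maia} chooses pairs $(q,\varphi)$ from an approximation to
$\dom\tau$. By the time a pair is withdrawn the copy may have grown, and the
next pair is then needed for a larger $q$. So convergence for each fixed $q$
does not bound the number of injuries. In our example, one class can be pushed
through ever larger sizes, each of which appears only temporarily to be in $S$.
\end{remark}

\begin{remark}\label{rmk:note}
Without \eqref{eq:note}, even a computable domain would not suffice. Fix
$d\in D$ and add unary predicates for $x=d$, $x\simeq d$ and their negations.
For every $q$, let $\tau_{q\top}(\vec x,y)$ be $y=d$, and let
$\etau_{q\top Q}(\vec x)$ be $\chi_Q(\vec x,d)$, written with the new
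predicates. Every part of Definition \ref{def:qetp} other than \eqref{eq:note}
then holds.
\end{remark}

\section{Escaping Tennenbaum's Theorem with One Binary Relation}
\label{sec:escape}

We encode a binary relation $R$ in a directed graph by attaching an injection to
each pair $(x,y)$. The injection misses one value if $R(x,y)$ holds, and none
otherwise. Such injections can be built from an approximation to $R$, which
saves a jump. They can also be defined in arithmetic, as the successor and the
identity.

\subsection{A Marker Extension}

For a set $A$, let $A^*=A\sqcup A^2\sqcup A^3$, and call its elements
\emph{points}, \emph{pairs} and \emph{triples}.

\begin{definition}
Let $h=(h_{xy})_{x,y\in A}$ be a family of injections $A\to A$. The directed
graph $G(h)$ has vertex set $A^*$ and, for all $x,y,z\in A$, the edges
\[
x\to x,\qquad x\to(x,y)\to y,\qquad (x,y,z)\to(x,y),\qquad
(x,y,h_{xy}(z))\to z.
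\]
We call $z$ the \emph{label} of the triple $(x,y,h_{xy}(z))$. The family $h$
\emph{codes} $R\subseteq A^2$ if $h_{xy}$ misses exactly one value when $R(x,y)$
holds, and is onto otherwise.
\end{definition}

\begin{lemma}\label{lem:iso}
If $h$ codes $R$, $h'$ codes $R'$, and $(A,R)\cong(A',R')$, then
$G(h)\cong G(h')$.
\end{lemma}

\begin{proof}
We may assume $(A,R)=(A',R')$. Fix all points and pairs. Over each pair, match
the triples that have the same label, and match the two unlabelled triples if
they exist.
\end{proof}

\begin{lemma}\label{lem:hole}
Every $X'$-computable $R\subseteq\N^2$ is coded by some $h$ for which $G(h)$ is
$X$-computable.
\end{lemma}

\begin{proof}
By the limit lemma, the characteristic function of $R$ is $\lim_z r(x,y,z)$ for
some $X$-computable $r\colon\N^3\to\{0,1\}$. Define
\[
h_{xy}(z)=
\begin{cases}
z+1&\text{if }r(x,y,z)=1,\\
\text{the least number not among }h_{xy}(0),\dots,h_{xy}(z-1)
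&\text{if }r(x,y,z)=0.
\end{cases}
\]
By induction, the first $z$ values of $h_{xy}$ are all but one of the numbers
$0,\dots,z$. Call the omitted number the \emph{hole}. The first case leaves the
hole where it is, and the second fills it and makes $z+1$ the new hole. So
$h_{xy}$ is injective. If $R(x,y)$ holds, the hole eventually stops moving, and
it is the only value missed. Otherwise the hole tends to infinity, and $h_{xy}$
is onto. Since $h$ is $X$-computable, so is the edge relation of $G(h)$.
\end{proof}

\subsection{Returning to the Original Universe}

In any $M\vDash\PA$, Cantor's pairing function gives a definable bijection
$c\colon M^*\to M$, namely
\[
c(x)=3x,\qquad c(x,y)=3\langle x,y\rangle+1,\qquad
c(x,y,z)=3\langle\langle x,y\rangle,z\rangle+2.
\]
Given a formula $R(x,y)$ of arithmetic, define in $M$
\[
h^R_{xy}(z)=
\begin{cases}
z+1&\text{if }R(x,y),\\
z&\text{otherwise.}
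\end{cases}
\]
This family codes $R$. Let $R^+(u,v)$ be the formula of arithmetic saying that
$G(h^R)$ has an edge from $c^{-1}(u)$ to $c^{-1}(v)$. Thus $c$ is an isomorphism
from $G(h^R)$ to $(M,R^+)$.

\begin{lemma}\label{lem:basis}
If $R$ is a basis, then so is $R^+$.
\end{lemma}

\begin{proof}
We work in the graph $G(h^R)$. All the definitions below are parameter-free and
independent of $M$.

The points are the vertices with a loop, the triples are the vertices with no
incoming edge, and the pairs are the rest. The coordinates of a pair are the
unique point with an edge to it and the unique point to which it has an edge. A
triple has an edge to exactly one pair, which gives its first two coordinates,
and to at most one point, which is its label.

Now $R(x,y)$ holds iff some triple over $(x,y)$ has no label. So $R$ is
definable on the points, and since $R$ is a basis, so are $+$ and $\times$. The
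third coordinate of a triple over $(x,y)$ is therefore definable as well: it is
$h^R_{xy}(z)$ if the triple has label $z$, and $0$ if it has no label.

We have defined the coordinates of every vertex and the arithmetic of the
points. Hence $c$, regarded as a map from vertices to points, is definable, and
so is the relation $R(c(a),c(b))$ between vertices $a$ and $b$. The isomorphism
$c\colon G(h^R)\to(M,R^+)$ carries this relation to $R$. So $R$ is definable in
$(M,R^+)$, and then so are $+$ and $\times$.
\end{proof}

\begin{thm}\label{thm:tower}
There are bases $R_0,R_1,\dots$ such that, for every $M\vDash\PA$ and every
oracle $X$, if $(M,R_n)$ has an $X'$-computable copy then $(M,R_{n+1})$ has an
$X$-computable copy.
\end{thm}

\begin{proof}
Let $R_0$ be Ackermann's relation and let $R_{n+1}=R_n^+$. These are bases by
Theorem \ref{thm:kw} and Lemma \ref{lem:basis}. Suppose that
$(M,R_n)\cong(\N,R)$ with $R$ computable in $X'$. Lemma \ref{lem:hole} gives $h$
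coding $R$ with $G(h)$ computable in $X$. By Lemma \ref{lem:iso},
$G(h)\cong G(h^{R_n})\cong(M,R_{n+1})$.
\end{proof}

The argument given in the introduction now yields:

\begin{thm}\label{thm:answer}
Let $\Gamma$ be $\PA$ together with the true $\Pi_n$ sentences, or any other
consistent $0^{(n)}$-c.e.\ extension of $\PA$. Then $\Gamma$ is definitionally
equivalent to a theory of one binary relation that has a computable
nonstandard model.
\end{thm}

\begin{remark}
Theorem \ref{thm:tower} takes the place of the nested theories of
\cite[Theorem 4.2.1]{maia}, which we neither need nor reprove. Those are built
over $\mathsf{ZF}$ without infinity and with transitive closures, and our
argument works there too, starting from $R_0={\in}$. Arithmetic was used only to
supply a definable injection that misses exactly one value, and a definable
bijection $c$. For the first, shift the finite ordinals by one and fix all other
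sets. For the second, apply the Schr\"oder--Bernstein construction to the
evident definable injections between $V$ and $V^*$.
\end{remark}

\section{Further Questions}

Each use of Lemma \ref{lem:basis} adds quantifiers to the definitions of $+$ and
$\times$. Some growth is unavoidable, by the argument that Pakhomov gives for
true arithmetic, but we have made no attempt to economize.

\begin{question}
As a function of $n$, how many quantifier alternations are needed to define $+$
and $\times$ from a binary relation that satisfies Theorem \ref{thm:answer}?
\end{question}

In Proposition \ref{prop:counter}, the formula $\varphi$ carries information
that must be chosen afresh for each $q$. This suggests that there is room
between that example and Theorem \ref{thm:general}.

\begin{question}
Is there a natural condition on a $0'$-c.e.\ domain for $\tau$ that restores the
conclusion of Theorem \ref{thm:general} and leads to new applications?
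\end{question}

\end{document}
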